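# A short proof of Fuchs's well-ordering theorem for the subcomplete maximality principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs proved that if the boldface maximality principle for subcomplete forcing holds and there are only set-many grounds, then $\mathcal P(\omega_1)$ has a well-order of type $\omega_2$ definable without parameters. His proof rests on Jensen's solution of the extended Namba problem. We give a proof that only adds one continuous chain of countable sets. We also verify the subcompleteness of this forcing directly from the definition.

## 1. Introduction

The principle $\mathsf{MP}_{\mathsf{SC}}(H_{\omega_2})$ is the following scheme: if $a\in H_{\omega_2}$ and some subcomplete forcing makes $\varphi(a)$ true so that it remains true in all further subcomplete extensions, then $\varphi(a)$ is true. Subcompleteness is defined in Section 4. A *ground* is an inner model of ZFC of which $V$ is a set-forcing extension. The *mantle* $\mathbb M$ is the intersection of all grounds.

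The main result of [4], Theorem 2.7 there, is the following.

**Theorem 1 (Fuchs).** *Assume $\mathsf{MP}_{\mathsf{SC}}(H_{\omega_2})$ and that there are only set-many grounds. Then there is a well-order of $\mathcal P(\omega_1)$ of order type $\omega_2$ that is definable without parameters. In particular, $2^{\omega_1}=\omega_2$.*

### The previous proof

The only proof I know of is Fuchs's. He first uses the maximality principle to obtain a proper class of inaccessible cardinals. He then forces GCH below one of them by an Easton iteration. Next he codes a given $A\subseteq\omega_1$ by making prescribed regular cardinals $\omega$-cofinal or $\omega_1$-cofinal. A further collapse and another use of maximality bring the code below $\omega_2$.

The difficulty lies in the coding step, which is Jensen's extended Namba theorem. That theorem is proved in the handwritten notes [9], using $\mathcal L$-forcing and iteration theory. See [10, §6.4] for an account.

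### What is new

We code "$i\in A$" by destroying the mutual stationarity of *some* pair of stationary sets of the mantle. The decoding quantifies over all pairs, so the sets we choose do not become parameters. One chain of countable sets writes all $\omega_1$ bits, makes them permanent, and brings the code below $\omega_2$.

This eliminates the extended Namba theorem, the inaccessible cardinals, the GCH preparation and all iteration theorems. The one subcompleteness fact needed, Lemma 4, is a variant of a basic example of Jensen. We give it a new proof by ranking the positions of a game, without Barwise theory.

Beyond textbook set theory, we use two facts.

**(F1)** (Fuchs–Hamkins–Reitz [7]; Usuba [12, Theorem 1.4].) The mantle is definable without parameters. If $V$ has only set-many grounds, then $\mathbb M$ is the least ground of every set-forcing extension of $V$. In that case $\mathbb M$ is a ground of $V$, and all these extensions have mantle $\mathbb M$.

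**(F2)** (Jensen [10].) Subcomplete forcing preserves stationary subsets of $\omega_1$, and hence preserves $\omega_1$.

### Credits

Using the mantle through (F1), and ordering sets by their least codes, are Fuchs's ideas. Coding by closed sets through stationary sets of $\omega$-cofinal ordinals goes back to Foreman, Magidor and Shelah [3]. Mutual stationarity is due to Foreman and Magidor [2], and Lemma 2 is the easy finite case of their theorem on cofinality $\omega$. It is used as a preservation tool for club-shooting codes in [8] and [13]. The chain forcing and Lemma 3 are standard; see Feng and Jech [1].

## 2. Chains through stationary sets

Let $[Z]^\omega$ be the set of countably infinite subsets of an uncountable set $Z$. A subset of $[Z]^\omega$ is stationary if and only if, for every $F:Z^{<\omega}\to Z$, it has a member closed under $F$. Write $\operatorname{cof}(\omega)$ for the class of ordinals of cofinality $\omega$.

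**Lemma 2.** *Let $\mu_1<\dots<\mu_n$ be regular uncountable cardinals with $\mu_n\subseteq Z$, and let $U_k\subseteq\mu_k\cap\operatorname{cof}(\omega)$ be stationary in $\mu_k$. Then*
$$\{x\in[Z]^\omega:\sup(x\cap\mu_k)\in U_k\text{ for }k=1,\dots,n\}$$
*is stationary.*

*Proof.* Let $\operatorname{cl}$ denote closure under a given $F:Z^{<\omega}\to Z$, and put $\mu_0=\omega$. For $k=n,\dots,1$ in turn, choose $\beta_k\in U_k$ above $\mu_{k-1}$ such that
$$\operatorname{cl}(\beta_k\cup c_{k+1}\cup\dots\cup c_n)\cap\mu_k=\beta_k,$$
and then choose a countable cofinal $c_k\subseteq\beta_k$. This is possible because the equation holds for club many $\beta_k<\mu_k$. The set $x=\operatorname{cl}(c_1\cup\dots\cup c_n)$ satisfies $c_k\subseteq x\cap\mu_k\subseteq\beta_k$ for all $k$. ∎

Let $\lambda$ be regular and uncountable, and let $E\subseteq[\lambda]^\omega$ be stationary. The forcing $\mathbb P_E$ consists of the continuous $\subseteq$-increasing sequences $\langle x_\xi:\xi\le\eta\rangle$ of members of $E$, where $\eta<\omega_1$. It is ordered by end-extension. Its basic property is this:

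**(†)** Suppose $\mathbb P_E\in H_\theta\subseteq N$, where $N$ is a transitive model of $\mathsf{ZFC}^-$. Let $Y\prec N$ be countable, with $\mathbb P_E\in Y$ and $Y\cap\lambda\in E$. Then every filter $g$ on $\mathbb P_E\cap Y$ that meets all dense sets in $Y$ has a lower bound.

Indeed, the last entry of each $p\in g$ is a countable element of $Y$, and hence a subset of $Y$. By density, $\bigcup g$ has limit length and its entries cover $Y\cap\lambda$. Appending $Y\cap\lambda$ to $\bigcup g$ gives the lower bound.

**Lemma 3.** *$\mathbb P_E$ adds no $\omega$-sequences of ordinals, and every stationary $R\subseteq E$ remains stationary. The union of the generic filter is a continuous chain $\langle x_\xi:\xi<\omega_1\rangle$ in $E$ with union $\lambda$.*

*Proof.* Fix a condition $p$, a name $\dot f$ for an $\omega$-sequence of ordinals, and a name $\dot F$ for a function $\lambda^{<\omega}\to\lambda$. For a large regular $\theta$, take a countable $Y\prec H_\theta$ containing these and $\mathbb P_E$, with $Y\cap\lambda\in R$. Take $g\ni p$ as in (†). A lower bound of $g$ decides every value of $\dot f$ and forces that $Y\cap\lambda$ is closed under $\dot F$.

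The generic chain covers $\lambda$ by density. Since $\omega_1$ is preserved, its length is $\omega_1$. ∎

**Lemma 4.** *Let $\lambda>2^\omega$ be regular, and let $T\subseteq\lambda\cap\operatorname{cof}(\omega)$ be stationary. If $E\subseteq[\lambda]^\omega$ contains every $x\in[\lambda]^\omega$ with $\sup x\in T$, then $\mathbb P_E$ is subcomplete.*

Such an $E$ is stationary by Lemma 2. We prove Lemma 4 in Section 4.

## 3. Proof of Theorem 1

Throughout, $\omega_1$ is that of the ambient universe, not that of $\mathbb M$.

**Decoding.** Given an ordinal $\alpha$, put
$$\kappa_i=\aleph^{\mathbb M}_{\alpha+i+1}\quad(i\le\omega_1),\qquad\lambda=\kappa_{\omega_1}.$$
Let $\mathcal S_i$ be the family of all $S\in\mathbb M$ that $\mathbb M$ regards as stationary subsets of $\kappa_i\cap\operatorname{cof}(\omega)$. Define
$$R_i(S,T)=\{x\in[\lambda]^\omega:\sup(x\cap\kappa_i)\in S\text{ and }\sup x\in T\},$$
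$$A_\alpha=\{i<\omega_1:R_i(S,T)\text{ is nonstationary for some }S\in\mathcal S_i,\ T\in\mathcal S_{\omega_1}\}.$$
Here $[\lambda]^\omega$ and its stationary subsets are computed in the ambient universe. The map $\alpha\mapsto A_\alpha$ is definable without parameters.

It suffices to show that every $A\subseteq\omega_1$ equals $A_\alpha$ for some $\alpha<\omega_2$. Ordering sets by the least such $\alpha$ then gives a parameter-free well-order of type at most $\omega_2$. By Cantor's theorem, the type is exactly $\omega_2$.

**Coding.** Fix $A\subseteq\omega_1$. By (F1), $V$ is an extension of $\mathbb M$ by some forcing $\mathbb Q\in\mathbb M$. Choose $\alpha$ with $\aleph_\alpha^{\mathbb M}$ above both $|\mathbb Q|^{\mathbb M}$ and $(2^\omega)^V$. Since $\mathbb Q$ is small, each $\kappa_i$ is regular in $V$, and each member of $\mathcal S_i$ is in $V$ a stationary subset of $\kappa_i\cap\operatorname{cof}(\omega)$.

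By the splitting theorem for stationary sets, applied in $\mathbb M$, choose

- disjoint sets $S_j,S_j'\in\mathcal S_j$ for each $j<\omega_1$;
- a partition $\langle T_j:j\le\omega_1\rangle$ of $(\lambda\cap\operatorname{cof}(\omega))^{\mathbb M}$ into members of $\mathcal S_{\omega_1}$.

In $V$, let
$$E=[\lambda]^\omega\setminus\bigcup_{j\in A}R_j(S_j,T_j).$$
Thus an $x$ with $\sup x\in T_j$ belongs to $E$ unless $j\in A$ and $\sup(x\cap\kappa_j)\in S_j$. In particular, the spare piece $T_{\omega_1}$ carries no constraint, so $\mathbb P_E$ is subcomplete by Lemma 4.

Let $G$ be $\mathbb P_E$-generic, with chain $\langle x_\xi:\xi<\omega_1\rangle$. The $\kappa_i$ and $\mathcal S_i$ are unchanged in $V[G]$, because $\mathbb M$ and $\omega_1$ are. We claim that $A_\alpha=A$ in $V[G]$.

If $i\in A$, the chain is a club in $[\lambda]^\omega$ that misses $R_i(S_i,T_i)$. Hence $i\in A_\alpha$.

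Suppose $i\in\omega_1\setminus A$, and let $S\in\mathcal S_i$ and $T\in\mathcal S_{\omega_1}$. Work in $V$. Since $\lambda>\omega_1$ is regular, $T\cap T_j$ is stationary for some $j\le\omega_1$. Put
$$R=\begin{cases}R_i(S,T\cap T_j)&\text{if }j\notin A,\\ \{x\in R_i(S,T\cap T_j):\sup(x\cap\kappa_j)\in S_j'\}&\text{if }j\in A.\end{cases}$$
In the second case $j\ne i$, so $\kappa_i,\kappa_j,\lambda$ are distinct. In both cases $R$ is stationary by Lemma 2, and $R\subseteq E\cap R_i(S,T)$. By Lemma 3, $R_i(S,T)$ is stationary in $V[G]$. Hence $i\notin A_\alpha$, which proves the claim.

**Permanence.** Let $W$ be a subcomplete extension of $V[G]$. By (F1) and (F2), $W$ has the same mantle and the same $\omega_1$, hence the same $\kappa_i$ and $\mathcal S_i$. In both $V[G]$ and $W$, the $x_\xi$ form a continuous $\omega_1$-chain of countable sets with union $\lambda$. So in both models $\alpha<\lambda<\omega_2$, and $R_i(S,T)$ is stationary if and only if
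$$\{\xi<\omega_1:\sup(x_\xi\cap\kappa_i)\in S\text{ and }\sup x_\xi\in T\}$$
is stationary in $\omega_1$. This set belongs to $V[G]$, and by (F2) the two models agree on its stationarity. Thus $A_\alpha=A$ in $W$ as well.

The statement "$A=A_\alpha$ for some $\alpha<\omega_2$" therefore holds in $V[G]$ and in all its subcomplete extensions. Its only parameter is $A\in H_{\omega_2}$. By $\mathsf{MP}_{\mathsf{SC}}(H_{\omega_2})$, it holds in $V$. ∎

**Remark.** The same proof works for the maximality principle of any class that contains the forcings of Lemma 4 and provably preserves stationary subsets of $\omega_1$. One example is the class of subcomplete forcings that add no $\omega$-sequences of ordinals, where Namba-style coding is unavailable.

## 4. Proof of Lemma 4

We use Jensen's definitions as given in [4], including the hull condition.

A transitive structure $\bar N$ is *full* if there is an ordinal $\gamma$ such that $L_\gamma(\bar N)\models\mathsf{ZFC}^-$ and $\operatorname{ran}f\in\bar N$ whenever $x\in\bar N$ and $f:x\to\bar N$ belongs to $L_\gamma(\bar N)$. As usual, $L_\gamma(\bar N)$ is built over the structure $\bar N$, including its predicate. It follows that each such $f$ itself belongs to $\bar N$. So does every subset of an element of $\bar N$ that lies in $L_\gamma(\bar N)$.

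A $\mathsf{ZFC}^-$ model $N=L_\tau^B=(L_\tau[B],\in,B\cap L_\tau[B])$ has a definable well-order. Write $\operatorname{Hull}(X)$ for the least elementary submodel of $N$ that includes $X$. Let $\delta(\mathbb P)$ be the least size of a dense subset of $\mathbb P$.

A forcing $\mathbb P$ is *subcomplete* if there is a cardinal $\theta$ with $\mathbb P\in H_\theta$ for which the following holds. Suppose that

- $N=L^B_\tau\models\mathsf{ZFC}^-$, with $\theta<\tau$ and $H_\theta\subseteq N$;
- $\sigma:\bar N\prec N$, with $\bar N$ countable, transitive and full;
- $\sigma(\bar s,\bar\theta,\bar{\mathbb P})=(s,\theta,\mathbb P)$, and $\bar G$ is $\bar{\mathbb P}$-generic over $\bar N$.

Then some condition forces that there is $\sigma':\bar N\prec N$ with $\sigma'(\bar s,\bar\theta,\bar{\mathbb P})=(s,\theta,\mathbb P)$, $\sigma'[\bar G]\subseteq\dot G$, and
$$\operatorname{Hull}(\delta(\mathbb P)\cup\operatorname{ran}\sigma')=\operatorname{Hull}(\delta(\mathbb P)\cup\operatorname{ran}\sigma).$$

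The next statement is in substance due to Jensen [10, Lemma 6.3]. See [5, §3] for a treatment by Barwise theory, and [6, 11] for the need to assume $\lambda>2^\omega$.

**Lemma 5.** *Let $\lambda$ and $T$ be as in Lemma 4. Let $N=L_\tau^B\models\mathsf{ZFC}^-$ with $H_{\lambda^+}\subseteq N$. Let $\sigma:\bar N\prec N$, with $\bar N$ countable, transitive and full. Suppose $\sigma(\bar\lambda)=\lambda$ and $\bar s\in\bar N$. Then there is $\sigma':\bar N\prec N$, agreeing with $\sigma$ at $\bar\lambda$ and $\bar s$, such that*
$$\sup(\lambda\cap\operatorname{ran}\sigma')\in T\quad\text{and}\quad\operatorname{Hull}(\lambda\cup\operatorname{ran}\sigma')=\operatorname{Hull}(\lambda\cup\operatorname{ran}\sigma).$$

*Proof.* We build $\sigma'$ by finite approximations, covering one prescribed object at each step by a set of size less than $\lambda$. To avoid getting stuck, we keep each approximation at least as highly ranked as some finite piece of $\sigma$.

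Let $L_\gamma(\bar N)$ witness fullness. Enumerate $\bar N$ as $e_0,e_1,\dots$, with $e_0=\bar\lambda$ and $e_1=\bar s$. Identify formulas in the language of $N$, with variables $v_0,v_1,\dots$, with natural numbers.

**Step 1: ranks in $\bar N$.** A *position* is a pair $(c,a)\in\bar N$, where $c\subseteq\omega$ and $a$ is a finite sequence that satisfies in $\bar N$ every formula of $c$ whose free variables are among the $v_k$ with $k<|a|$. A position $(c,b)$ *answers $y$ at $(c,a)$* if $b$ properly extends $a$ and $y$ belongs to an entry of $b$ of $\bar N$-cardinality less than $\bar\lambda$.

In $L_\gamma(\bar N)$, let $D_0$ be the set of all positions, take intersections at limit stages, and put
$$D_{\xi+1}=\{p\in D_\xi:\text{every }y\in\bar N\text{ has an answer at }p\text{ in }D_\xi\}.$$
By separation and replacement, this decreasing sequence stabilizes in $L_\gamma(\bar N)$. The *rank* of $p$ is the $\xi$ with $p\in D_\xi\setminus D_{\xi+1}$, or $\infty$ if there is none. Write $p\preceq q$ if the rank of $p$ is at most that of $q$.

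If $p$ has rank $\xi<\infty$, let $z(p)$ be the least element of $\bar N$ with no answer at $p$ in $D_\xi$. Let $z$ take the value $\emptyset$ elsewhere on $\bar N$. The relation $\preceq$ is reflexive on positions, and:

**(∗)** If $p\preceq q$ and $p'$ answers $z(p)$ at $p$, then every $y$ has an answer $q'$ at $q$ with $p'\preceq q'$.

To see this, suppose first that $p$ has rank $\xi<\infty$. Then $p'$ has some rank $\eta<\xi$. So $q\in D_{\eta+1}$, and we can take $q'\in D_\eta$. If $p$ has rank $\infty$, so does $q$, and by stabilization we can take $q'$ of rank $\infty$.

**Step 2: transfer to $H=\operatorname{Hull}(\lambda\cup\operatorname{ran}\sigma)$.** This step is a simple form of Jensen's liftup construction. Let $\mathrm{Sat}$ be the satisfaction relation of $\bar N$, and put
$$\mathfrak A=(\bar N,\mathrm{Sat},\preceq,z)\in L_\gamma(\bar N).$$
Let $\mathfrak K_n\prec\mathfrak A$ be the Skolem hull of $\bar\lambda\cup\{e_0,\dots,e_n\}$, formed using least witnesses, and let $K_n$ be its universe. There is a surjection $\bar\lambda\to K_n$ in $L_\gamma(\bar N)$. By fullness, this surjection and the structure $\mathfrak K_n$ belong to $\bar N$.

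Satisfaction in set structures is absolute, so the $\sigma(\mathfrak K_n)$ form an elementary chain. Let $\mathfrak H$ be its union. For $\vec a$ from $K_n$,
$$\mathfrak A\models\varphi(\vec a)\iff\mathfrak K_n\models\varphi(\vec a)\iff\sigma(\mathfrak K_n)\models\varphi(\sigma\vec a)\iff\mathfrak H\models\varphi(\sigma\vec a).$$
Thus $\sigma:\mathfrak A\prec\mathfrak H$.

The universe of $\mathfrak H$ is $H$. Indeed, each $\sigma(K_n)$ lies in $\operatorname{ran}\sigma$ and has size $\lambda$ in $N$, so it is a subset of $H$. Conversely, $\bigcup_n\sigma(K_n)$ includes $\lambda\cup\operatorname{ran}\sigma$, and each $\sigma(K_n)$ is closed under every definable Skolem function of $N$.

So $\mathfrak H$ is an expansion of $H\prec N$. For each formula $\varphi$, the assertion that $\mathrm{Sat}$ is correct about $\varphi$ transfers from $\mathfrak A$ to $\mathfrak H$. Hence "position" and "answers" have their intended meanings in $\mathfrak H$, with $N,\lambda$ in place of $\bar N,\bar\lambda$.

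From now on these notions, and $\preceq$ and $z$, are those of $\mathfrak H$. Reflexivity and (∗) hold there by elementarity. We do not need $\preceq$ to be well-founded in $\mathfrak H$.

**Step 3: constructing $\sigma'$.** Let $t\subseteq\omega$ be the set of formulas true in $\bar N$ under the assignment $v_k\mapsto e_k$. Since $2^\omega<\lambda$ and $H_{\lambda^+}\subseteq N$, every subset of $\omega$ belongs to $H$. Therefore each
$$p_n=(t,\langle\sigma(e_0),\dots,\sigma(e_n)\rangle)$$
is a position of $\mathfrak H$.

*For every $n$, some $p_m$ answers $z(p_n)$ at $p_n$.* Indeed, by fullness the set
$$u=\{z^{\mathfrak A}(c,\langle e_0,\dots,e_n\rangle):c\in\mathcal P(\omega)^{\bar N}\}$$
belongs to $\bar N$, and its size there is at most $(2^\omega)^{\bar N}<\bar\lambda$. Since $\sigma:\mathfrak A\prec\mathfrak H$, we have $z(p_n)\in\sigma(u)$. Any $m>n$ with $u\in\{e_0,\dots,e_m\}$ works.

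By Lemma 2, choose a countable $X\prec\mathfrak H$ with $\{t\}\cup\operatorname{ran}\sigma\subseteq X$ and $\sup(X\cap\lambda)\in T$. All the $p_n$ belong to $X$. Enumerate $X$ as $y_0,y_1,\dots$, and put $q_0=p_1$.

Suppose $q_k\in X$ and $p_n\preceq q_k$ for some $n$. Take $p_m$ answering $z(p_n)$ at $p_n$. By (∗) and $X\prec\mathfrak H$, there is an answer $q_{k+1}\in X$ to $y_k$ at $q_k$ with $p_m\preceq q_{k+1}$. So the recursion continues through all $k<\omega$.

The second coordinates of the $q_k$ combine to a sequence $\langle a_n:n<\omega\rangle$ of elements of $X$ that realizes $t$ in $N$. Thus $\sigma'(e_n)=a_n$ defines an elementary embedding $\sigma':\bar N\prec N$ with $\operatorname{ran}\sigma'\subseteq X$. It agrees with $\sigma$ at $\bar\lambda$ and $\bar s$, because $q_0=p_1$.

Every $y\in X$ belongs to some $w\in\operatorname{ran}\sigma'$ of size less than $\lambda$ in $N$. If $y<\lambda$, regularity of $\lambda$ gives
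$$y\le\sup(w\cap\lambda)\in\lambda\cap\operatorname{ran}\sigma'.$$
Hence $\sup(\lambda\cap\operatorname{ran}\sigma')=\sup(X\cap\lambda)\in T$.

Each such $w$ is also a subset of $\operatorname{Hull}(\lambda\cup\operatorname{ran}\sigma')$. So this hull includes $X$, and hence $\operatorname{ran}\sigma$. Since $\operatorname{ran}\sigma'\subseteq H$, it equals $H$. ∎

*Proof of Lemma 4.* Take any cardinal $\theta>\lambda$ with $\mathbb P_E\in H_\theta$. Let $N,\sigma,\bar s,\bar G$ be as in the definition of subcompleteness. Since $\lambda$ is definable from $\mathbb P_E$, it belongs to $\operatorname{ran}\sigma$. Apply Lemma 5 with the parameter $(\bar s,\bar\theta,\bar{\mathbb P})$ to obtain $\sigma'$, and put $Y=\operatorname{ran}\sigma'$.

Since $\sup(Y\cap\lambda)\in T$, we have $Y\cap\lambda\in E$. By (†), $\sigma'[\bar G]$ has a lower bound, and this condition forces $\sigma'[\bar G]\subseteq\dot G$.

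Finally, the last entries of the conditions in any dense set cover $\lambda$, so $\delta(\mathbb P_E)\ge\lambda$. The equality of the hulls over $\lambda$ therefore implies their equality over $\delta(\mathbb P_E)$. ∎
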